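# A short proof of the congestion limit for the compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrin and Zatorska proved that the three-dimensional compressible Navier–Stokes equations, with a pressure singular at a prescribed density $\rho^*(x)$, have global weak solutions, and that these converge to a free/congested two-phase flow. We give a short, complete proof. It starts from an ordinary differential equation and assumes no existence theorem for compressible flow. One pressure estimate and one compactness argument yield both the existence and the limit. The proof also widens the range of exponents and relaxes the restriction on the total mass.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $T>0$ be arbitrary, and put $Q=(0,T)\times\Omega$. We write $a=\rho^*$ for the maximal density, a positive function in $C^1(\overline\Omega)$, and set $r=\rho/a$, $m=\rho u$. The equations are
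$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma+a\nabla\pi=\operatorname{div}S(u),\qquad u|_{\partial\Omega}=0 .
$$
Here $\gamma>1$ and $S(u)=2\mu D(u)+\lambda(\operatorname{div}u)I$, with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The singular pressure is
$$
\pi=\varepsilon P(r),\qquad P(s)=\frac{s^\alpha}{(1-s)^\beta},\qquad \alpha>1,\quad \beta\ge\tfrac52 .
$$

Unmarked integrals $\int$ and $\iint$ are over $\Omega$ and $Q$. We write $\|\cdot\|_q$ for the spatial $L^q$ norm and $L^pL^q$ for $L^p(0,T;L^q(\Omega))$. Functions are extended by zero outside $\Omega$. Functions in $\mathcal T=C_c^\infty([0,T]\times\Omega)$ need not vanish at $t=0,T$. Space-time mollification by an even nonnegative kernel is denoted $[\,\cdot\,]_\kappa$.

Let $G(s)=s\int_0^sP(z)z^{-2}dz$, so that $sG''=P'$ and $G(1)=\infty$. The energy is
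$$
E_\varepsilon(\rho,m)=\int\Big(\frac{|m|^2}{2\rho}+H_\varepsilon(x,\rho)\Big),\qquad H_\varepsilon=\frac{\rho^\gamma}{\gamma-1}+\varepsilon aG(\rho/a).
$$
At $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $\infty$ otherwise. Both parts of the energy are convex and weakly lower semicontinuous in $L^2$.

It is convenient to allow error terms in the equations.

**Definition.** Let $j,f\in L^2(Q)^3$. An *$\varepsilon$-solution with errors $(j,f)$* is a pair $(\rho,u)$ with
$$
0\le\rho<a\ \text{a.e.},\quad \rho\in C([0,T];L^2),\quad u\in L^2H^1_0,\quad m\in C_w([0,T];L^2),\quad \pi=\varepsilon P(r)\in L^1(Q),
$$
such that, with $J=\rho u+j$,
$$
\Big[\int\rho\psi\Big]_0^\tau=\int_0^\tau\!\!\int\big(\rho\,\partial_t\psi+J\cdot\nabla\psi\big),\tag{C}
$$
$$
\Big[\int m\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int\big(m\cdot\partial_t\varphi+u\cdot(J\cdot\nabla)\varphi+\rho^\gamma\operatorname{div}\varphi+\pi\operatorname{div}(a\varphi)-S(u):\nabla\varphi+f\cdot\varphi\big)\tag{M}
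$$
for all $\tau\in[0,T]$, $\psi\in C^1(\overline Q)$ and $\varphi\in C^1_c([0,T]\times\Omega)^3$. It is a *finite-energy $\varepsilon$-solution* if $j=f=0$ and, for all $\tau$,
$$
E_\varepsilon(\rho(\tau),m(\tau))+\int_0^\tau\!\!\int S(u):\nabla u\le E_\varepsilon(\rho(0),m(0))<\infty .
$$

**Theorem.** *Let $0\le\rho_0\le a$.*

**(i)** *If $\varepsilon>0$ and $E_\varepsilon(\rho_0,m_0)<\infty$, there is a finite-energy $\varepsilon$-solution with initial data $(\rho_0,m_0)$.*

**(ii)** *Assume $\int\rho_0<\int a$ and let $\varepsilon_n\to0$. Let $(\rho_n,u_n)$ be any finite-energy $\varepsilon_n$-solutions whose initial data have bounded energies and converge to $(\rho_0,m_0)$ in $L^2$. Then, along a subsequence and for all $q<\infty$,*
$$
\rho_n\to\rho\ \text{ in }L^q(Q),\qquad u_n\rightharpoonup u\ \text{ in }L^2H_0^1,\qquad \pi_n\overset{*}{\rightharpoonup}\pi\ \text{ in }\mathcal M^+(\overline Q).
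$$
*The limit satisfies $0\le\rho\le a$, $\rho\in C([0,T];L^q)$ and $\rho|u|^2\in L^\infty L^1$. With $j=f=0$ and data $(\rho_0,m_0)$, it satisfies (C), and also (M) for $\tau=T$ and $\varphi\in C_c^1([0,T)\times\Omega)^3$. Moreover,*
$$
\operatorname{div}(au)=0\ \text{ a.e. on }\{\rho=a\},\qquad (a-\rho)\pi=0\ \text{ in }\mathcal D'(Q).
$$
*If $\rho_0<a$ a.e., then $\pi$ does not charge $\{0\}\times\Omega$.*

As in [LM, PZ], the product $(a-\rho)\pi$ means $\lim_{\kappa\to0}[a-\rho]_\kappa[\pi]_\kappa$.

**The data.** Fixed data of finite energy satisfy all the hypotheses of (i) and (ii), since $E_\varepsilon$ increases with $\varepsilon$ and finite energy forces $\rho_0<a$ a.e. So the theorem contains Theorem 1 of [PZ], which assumes in addition that $\alpha,\beta>3$ and $|\Omega|^{-1}\int\rho_0<\inf a$.

Finite initial potential energy is not listed among the hypotheses of [PZ], but their first a priori estimate uses it. Section 7 shows that it cannot simply be dropped. For the limit system alone it is unnecessary: if $0\le\rho_0\le a$, $\int\rho_0<\int a$ and $|m_0|^2/\rho_0\in L^1$, apply the theorem to the data $(1-\varepsilon^{1/\beta})(\rho_0,m_0)$.

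### 1.2 Previous results

For constant $a$, Lions and Masmoudi [LM] obtained the two-phase system from power-law pressures with exponent tending to infinity. Existence for singular pressures with a constant barrier was proved in [FPRS, FZ] and extended to $\beta>5/2$ in [FLM]. This is still the range quoted in [CO]. The limit $\varepsilon\to0$ was proved in one dimension in [BPZ], and in three dimensions with variable $a$ in [PZ]. The papers [DMZ, PWZ] treat a barrier transported by the flow, for $\beta>5/2$, by the same general method. I know of no other proof for a prescribed $a(x)$.

The proof in [PZ] starts from solutions for a truncated pressure with an added artificial pressure. Their existence is left as an adaptation of the Lions–Feireisl construction, which has its own Galerkin and vanishing-viscosity limits. Three further limits follow, each with an effective viscous flux argument. The proof uses two Bogovskii estimates, the div–curl lemma and the Coifman–Meyer commutator theorem. It also tests the limit equation, whose pressure is a measure, with a rough function.

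### 1.3 What is new

1. **The construction.** Galerkin's method is applied to the enthalpy and the velocity. This gives an ODE in which $0<\rho<a$ holds automatically. The singular pressure is never truncated, and no parabolic regularity theory is needed. There are three limits in all instead of five.

2. **One pressure estimate.** We bound $\pi$ in the dual of a single space $X$. This gives the $L^1$ bound, excludes concentrations for $\varepsilon>0$, and defines the product $(a-\rho)\pi$ in the limit.

3. **One compactness argument for both parts.** We test only the approximate equation, with $\nabla\Delta^{-1}(\rho_n-\rho)$. Two vector identities handle the inertial terms. Comparing $\rho_n$ with $\theta\rho$, $\theta<1$, gives strong convergence from the $L^1$ pressure bound alone.

Several ideas are borrowed. The effective viscous flux and the use of $\rho\log\rho$ follow Lions [L]. That the commutator can be estimated through its divergence and curl is noted in [FMN, §2.3.1]. The Bogovskii test follows [FPRS, PZ], and the bound on $(1-r_n)\pi_n$ in Section 4 is used in [PZ]. The renormalization by $r^k$ and the duality meaning of $\rho\pi$ come from [LM]. The scheme combines entropy variables [J] with a diffusive mass flux that carries momentum, as in Brenner's model [FV].

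## 2. Tools

Besides textbook analysis, we use three classical linear facts.

**Bogovskii's operator** [FN, Theorem 10.11]. There is a linear map $\mathcal B$ from the mean-zero functions in $C_c^\infty(\Omega)$ to $C_c^\infty(\Omega)^3$ such that $\operatorname{div}\mathcal Bg=g$ and, for $1<q<\infty$,
$$
\|\mathcal Bg\|_{W^{1,q}}\le C\|g\|_q,\qquad \|\mathcal Bg\|_q\le C\|g\|_{(W^{1,q'}(\Omega))'}\le C\|g\|_{W^{-1,q}(\mathbb R^3)} .
$$
The last inequality follows from Sobolev extension.

**The Calderón–Zygmund inequality.** Let $\Gamma(x)=x/(4\pi|x|^3)$ and $s\in L^\infty(\Omega)$. Then $w=\Gamma*s=\nabla\Delta^{-1}s$ satisfies $\operatorname{div}w=s$, $\operatorname{curl}w=0$ and $\|\nabla w\|_{L^3(\mathbb R^3)}\le C\|s\|_3$. We write $\mathcal R=\nabla\Delta^{-1}\operatorname{div}$ for the orthogonal projection onto gradients in $L^2(\mathbb R^3)^3$.

**Renormalization** [DL], [FN, §10.18]. Suppose $u\in L^2H_0^1$, $g\in L^2(Q)$ and $z\in L^\infty(Q)\cap C_w([0,T];L^2)$ satisfy $\partial_tz+\operatorname{div}(zu)=g$ in $(0,T)\times\mathbb R^3$. Then $z\in C([0,T];L^q)$ for $q<\infty$, and for $b\in C^1$,
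$$
\partial_tb(z)+\operatorname{div}(b(z)u)=(b(z)-zb'(z))\operatorname{div}u+b'(z)g .
$$

In particular, let $0\le\rho\le a$ solve (C) with $j=0$. Taking $b(z)=z\log(z+\kappa)$ and letting $\kappa\to0$ gives
$$
\Big[\int\rho\log\rho\Big]_0^\tau+\int_0^\tau\!\!\int\rho\operatorname{div}u=0.\tag{1}
$$
Since $\partial_tr+\operatorname{div}(ru)=-ru\cdot\nabla\log a$, we also have, for integers $k\ge1$,
$$
\partial_tr^k+\operatorname{div}(r^ku)=r^k\operatorname{div}u-kr^k\,\frac{\operatorname{div}(au)}a .\tag{2}
$$

For $u,v\in H_0^1$, integration by parts gives
$$
\int S(u):\nabla v=\int\big(\mu\operatorname{curl}u\cdot\operatorname{curl}v+\nu\operatorname{div}u\operatorname{div}v\big).\tag{3}
$$
Hence $\int S(u):\nabla u\ge\min(\mu,\nu)\|\nabla u\|_2^2$.

The following standard lemma serves in all three limits.

**Lemma 1.** *Let $0\le\rho_n\le a$, let $u_n$ be bounded in $L^2H_0^1$, and let $m_n=\rho_nu_n$ satisfy $\sup_{n,t}\|m_n(t)\|_2<\infty$. Suppose that, for each $\psi$ and $v$ in dense subsets of $L^2$ and for large $n$, the functions $\int\rho_n\psi$ and $\int m_n\cdot v$ are bounded in $H^1(0,T)$ and $W^{1,1}(0,T)$ respectively. Then along a subsequence $u_n\rightharpoonup u$ in $L^2H_0^1$, and:*

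* *(a) $\sup_t|\int(\rho_n-\rho)\psi|\to0$ uniformly for $\psi$ in compact subsets of $L^1(\Omega)$, and $m_n(t)\rightharpoonup m(t)$ in $L^2$ for every $t$;*
* *(b) $\rho_n\to\rho$ and $m_n\to m$ in $L^2(0,T;(H^1)')$;*
* *(c) $m=\rho u$, $\ \iint\rho_n|u_n-u|^2\to0$, and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^1(Q)$.*

*Proof.* The Arzelà–Ascoli and Helly theorems, with a diagonal argument, give (a) for countable dense sets of test functions. The uniform bounds give the rest of (a). The embedding $L^2\subset(H^1)'$ is compact, so (b) follows by dominated convergence in $t$.

Pairing (b) with the weak convergence of $u_n$ gives $m=\rho u$ and
$$
\iint\rho_n|u_n-u|^2=\iint\big(m_n\cdot(u_n-2u)+\rho_n|u|^2\big)\to0 .
$$
Thus $\rho_n(u_n\otimes u_n-u\otimes u)\to0$ in $L^1$, while $\rho_n\overset*\rightharpoonup\rho$ in $L^\infty$. ∎

## 3. The pressure estimate

The momentum will be bounded in $L^\infty L^2\cap L^2L^6\subset L^{10}L^{30/13}$. The dual exponents suggest the following space. Let $X$ consist of the bounded $g\in C([0,T];L^3)$ with compact support in $[0,T]\times\Omega$ and
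$$
\|g\|_X:=\sup_t\|g(t)\|_3+\|\partial_tg\|_{L^{10/9}(0,T;W^{-1,30/17}(\mathbb R^3))}<\infty .
$$
Since $W^{1,30/13}\subset L^{10}$ and $30/17<2$,
$$
\partial_tg=\operatorname{div}V+z\quad\Longrightarrow\quad\|g\|_X\le\sup_t\|g\|_3+C\|V\|_{L^2(Q)}+C\|z\|_{L^{10/9}(Q)}.\tag{4}
$$
Before mollifying a function we reflect it evenly at $t=0$ and $t=T$. For $g\in X$ and small $\kappa$, we then have $[g]_\kappa\in\mathcal T$, and $[g]_\kappa\to g$ both in $X$ and boundedly a.e.

**Proposition 2.** *Let $(\rho,u)$ be an $\varepsilon$-solution with errors $(j,f)$ such that*
$$
\varepsilon+\sup_t\|m\|_2+\|u\|_{L^2H^1}+\|j\|_{L^2(Q)}+\|f\|_{L^2(Q)}\le K,\qquad \int\rho(0)\le\int a-\frac1K .\tag{5}
$$
*Then, with $C$ depending only on $K$ and the fixed parameters,*
$$
\iint\pi\le C,\qquad\Big|\iint\pi g\Big|\le C\|g\|_X\quad\text{for all }g\in X.\tag{6}
$$

*Proof.* Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le a$ and $\int\chi>\int a-1/K$. Put $\omega=\chi/\int\chi$. Since $\chi r\le\rho$ and mass is conserved,
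$$
\int\omega\,r(t)\le\theta:=\frac{\int a-1/K}{\int\chi}<1 .
$$
For $g\in X$ set $\tilde g=g-\omega\int g$. This has spatial mean zero, and $\|\tilde g\|_X\le C\|g\|_X$. We claim that
$$
\Big|\iint\pi\tilde g\Big|\le C\|g\|_X.\tag{7}
$$

By mollification and the density of tensor products in $\mathcal T$, we may assume that $g$ is a finite sum of terms $c(t)g_0(x)$, with $c$ smooth and $g_0\in C_c^\infty(\Omega)$. Test (M) with $\varphi=a^{-1}\mathcal B\tilde g$. The term containing $\pi$ is $\iint\pi\tilde g$, and
$$
\sup_t\|\varphi\|_{W^{1,3}}+\|\partial_t\varphi\|_{L^{10/9}L^{30/17}}\le C\|g\|_X .
$$
This controls all the other terms, because (5) bounds $m$ in $L^\infty L^2\cap L^{10}L^{30/13}$ and $|u||J|+\rho^\gamma+|S(u)|+|f|$ in $L^1L^{3/2}$. So (7) holds.

Now take $g=\omega r$. By (C), $\partial_tg=-\operatorname{div}(J\omega/a)+J\cdot\nabla(\omega/a)$, so $\|g\|_X\le C$ by (4). Since $\tilde g\ge\omega(r-\theta)$, we get $\iint\omega\pi(r-\theta)\le C$.

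The pressure is bounded where $r\le(1+\theta)/2$, so $\pi(r-\theta)\ge\frac{1-\theta}2\pi-C$. Hence $\iint\omega\pi\le C$. Together with (7), this gives the second bound in (6). The first follows by taking time-independent cutoffs $g\uparrow1$. ∎

## 4. Compactness

**Proposition 3.** *Let $(\rho_n,u_n)$ be $\varepsilon_n$-solutions with errors $(j_n,f_n)\to0$ in $L^2(Q)$, where $\varepsilon_n\to\varepsilon\ge0$. Assume that (5) holds with a fixed $K$, that $\rho_n(0)$ converges in $L^2$, and that for every $\tau$,*
$$
\Big[\int\rho_n\log\rho_n\Big]_0^\tau+\int_0^\tau\!\!\int\rho_n\operatorname{div}u_n\le o(1).\tag{8}
$$
*Then along a subsequence the conclusions of Lemma 1 hold and $\rho_n\to\rho$ a.e. Moreover, in $L^1((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$,*
$$
(a-\rho)\pi_n\to0\quad\text{if }\varepsilon=0,\qquad\qquad\pi_n\to\varepsilon P(r)\in L^1(Q)\quad\text{if }\varepsilon>0 .
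$$

*Proof.* By (C), (M) and the bound $\iint\pi_n\le C$, Lemma 1 applies. The limit solves (C) with $j=0$. Hence $\rho\in C([0,T];L^q)$, and (1) and (2) hold. Throughout, $\zeta\in\mathcal T$ is nonnegative and $s_n=\rho_n-\rho$.

**Step 1: the effective flux.** We show that
$$
\iint\zeta\,(\rho_n^\gamma+a\pi_n-\nu\operatorname{div}u_n)\,s_n\to0.\tag{9}
$$
Let $w_n=\Gamma*s_n$. The kernels $\Gamma(x-\cdot)$, $x\in\overline\Omega$, form a compact subset of $L^1(\Omega)$. So $w_n\to0$ uniformly on $\overline Q$, by Lemma 1(a). Also $\nabla w_n$ is bounded in $C([0,T];L^3)$. By Lemma 1(c),
$$
e_n:=J_n-\rho_nu=\rho_n(u_n-u)+j_n\to0\quad\text{in }L^2(Q).
$$
Subtracting the two continuity equations gives $\partial_tw_n=-\mathcal R(u\operatorname{div}w_n+e_n)$.

The field $w=w_n$ is curl-free, so
$$
\begin{aligned}
(u\cdot\nabla)w&=\nabla(u\cdot w)-\textstyle\sum_iw^i\nabla u^i,\\
(u\cdot\nabla)w-u\operatorname{div}w&=-\operatorname{curl}(u\times w)+(w\cdot\nabla)u-w\operatorname{div}u .
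\end{aligned}
$$
Here $u\cdot w$ and $u\times w$ lie in $H^1(\mathbb R^3)$ for a.e. $t$. Apply $I-\mathcal R$ to the first identity and $\mathcal R$ to the second, and add. The gradient and the curl disappear, and the left side is $(u\cdot\nabla)w-\mathcal R(u\operatorname{div}w)$. Therefore
$$
\|\partial_tw_n+(u\cdot\nabla)w_n\|_{L^2(Q)}\le C\|\nabla u\|_{L^2(Q)}\|w_n\|_{L^\infty(Q)}+\|e_n\|_{L^2(Q)}\to0.\tag{10}
$$

Test (M) with $\zeta w_n$. This is allowed by mollification: $[w_n]_\kappa\to w_n$ uniformly, in $C([0,T];W^{1,3}(\Omega))$ and in $H^1(0,T;L^2(\Omega))$, and the divergences converge boundedly a.e.

Every term in which $w_n$ is not differentiated tends to zero, because its coefficient is bounded in $L^1$. This includes the terms at $t=0,T$. The remaining inertial terms equal
$$
\iint\zeta\,m_n\cdot\big(\partial_tw_n+(u\cdot\nabla)w_n\big)+\iint\zeta\,u_n\cdot(e_n\cdot\nabla)w_n .
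$$
They tend to zero by (10) and by Hölder's inequality with spatial exponents $6,2,3$. By (3) and $\operatorname{curl}w_n=0$, what is left is (9).

**Step 2: strong convergence of the density.** Let $0<\theta<1$. Since $P$ is increasing, $(\pi_n-\varepsilon_nP(\theta r))(r_n-\theta r)\ge0$. As $0\le r\le1$, this implies
$$
\pi_n(r_n-r)\ge\varepsilon_nP(\theta r)(r_n-r)-(1-\theta)\pi_n .
$$
The function $P(\theta r)$ is fixed and bounded, so the first term on the right tends weakly to zero. The second has $L^1$ norm at most $C(1-\theta)$. Letting $n\to\infty$ and then $\theta\to1$ gives $\liminf\iint\zeta a\pi_ns_n\ge0$. Also $\rho_n^\gamma s_n\ge\rho^\gamma s_n\rightharpoonup0$. So (9) yields
$$
\liminf\iint\zeta\,s_n\operatorname{div}u_n\ge0 .
$$

Since $s_n\operatorname{div}u_n$ is bounded in $L^2(Q)$, we may replace $\zeta$ by the indicator of $(0,\tau)\times\Omega$. Comparing (8) with (1) then gives
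$$
\limsup\int\rho_n\log\rho_n(\tau)\le\int\rho\log\rho(\tau).
$$
For small $c>0$, the function $z\log z-cz^2$ is convex on $[0,\max a]$. Weak lower semicontinuity therefore gives $\limsup\|\rho_n(\tau)\|_2\le\|\rho(\tau)\|_2$. Thus $\rho_n(\tau)\to\rho(\tau)$ in $L^2$ for each $\tau$. It follows that $\rho_n\to\rho$ in $L^2(Q)$ and, along a subsequence, a.e.

**Step 3: the pressure weighted by $1-r$.** Now (9) reduces to $\iint\zeta a^2\pi_n(r_n-r)\to0$. Put $\bar\pi=0$ if $\varepsilon=0$, and $\bar\pi=\varepsilon P(r)$ if $\varepsilon>0$. In the second case $\pi_n\to\bar\pi$ a.e., and Fatou's lemma gives $\bar\pi\in L^1(Q)$, so $r<1$ a.e.

From the form of $P$,
$$
0\le(1-r_n)\pi_n\le\varepsilon_n^{1/\beta}\pi_n^{1-1/\beta}.
$$
Hence $(1-r_n)\pi_n\to(1-r)\bar\pi$ in $L^1(Q)$, directly if $\varepsilon=0$ and by Vitali's theorem if $\varepsilon>0$. Adding the two limits gives $\iint\zeta a^2(1-r)(\pi_n-\bar\pi)\to0$. Consequently
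$$
\iint\zeta\,(1-r)\,|\pi_n-\bar\pi|\to0,\tag{11}
$$
by positivity if $\varepsilon=0$ and by Scheffé's lemma if $\varepsilon>0$. This finishes the case $\varepsilon=0$.

**Step 4: removing the weight when $\varepsilon>0$.** Bernoulli's inequality $1\le r^k+k(1-r)$, with (11) and (6), gives for every $k$
$$
\limsup_n\iint\zeta|\pi_n-\bar\pi|\le C\|\zeta r^k\|_X+\iint\zeta r^k\bar\pi .
$$
The last integral tends to zero as $k\to\infty$, since $r<1$ a.e. It remains to show that $\|\zeta r^k\|_X\to0$.

We have $kr^k\to0$ a.e. and $kr^k\le(1-r)^{-1}$. The function $(1-r)^{-1}$ lies in $L^{5/2}(Q)$, because $\bar\pi\in L^1$ and $\beta\ge5/2$. Since $\frac25+\frac12=\frac9{10}$, dominated convergence shows that the right side of (2) tends to zero in $L^{10/9}(Q)$. Likewise $r^k\to0$ and $r^ku\to0$ in $L^2(Q)$.

Integrating (2) in space shows that $t\mapsto\int r^k$ tends to zero in $W^{1,1}(0,T)$, hence uniformly. So $\sup_t\|r^k\|_3\to0$. Now (4) gives $\|\zeta r^k\|_X\to0$. ∎

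## 5. Proof of part (i)

### 5.1 The enthalpy as unknown

Fix $\varepsilon>0$. For $0<\delta<1/2$ and $0<\rho<a(x)$, set
$$
H=H_\varepsilon+\delta^\gamma\log\frac a\rho\ \ge0,\qquad h=\partial_\rho H=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}+\varepsilon G'(r)-\frac{\delta^\gamma}\rho .
$$
Let $E^\delta\ge E_\varepsilon$ be the energy with $H$ in place of $H_\varepsilon$. The map $\rho\mapsto h$ is an increasing diffeomorphism of $(0,a(x))$ onto $\mathbb R$. Its inverse $\rho=F(x,h)$ is a smooth function of $a(x)$ and $h$. Also $H(x,F(x,h))\to\infty$ as $|h|\to\infty$.

We shall construct an $\varepsilon$-solution with errors
$$
j=-\delta\nabla h,\qquad f=-\delta^\gamma\nabla\log\rho .
$$
For $h\in C^1(\overline\Omega)$, the chain rule and $sG''=P'$ give $\nabla h=A\nabla\log\rho+B\nabla\log r$, where
$$
A=\gamma\rho^{\gamma-1}+\delta^\gamma/\rho\ge\delta^{\gamma-1},\qquad B=\varepsilon P'(r)\ge0 .
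$$
(For the bound on $A$, distinguish $\rho\ge\delta$ and $\rho<\delta$.) Consequently
$$
\rho\nabla h=\nabla\rho^\gamma+a\nabla\pi-f,\qquad\nabla\log\rho=\frac{\nabla h+B\nabla\log a}{A+B}.\tag{12}
$$
The second identity implies
$$
|f|\le|j|+\delta^\gamma|\nabla\log a|,\qquad j\cdot\nabla\log\rho\le|j|\,|\nabla\log a|.\tag{13}
$$

We next choose $h^0\in C^\infty(\overline\Omega)$ and $u^0\in C_c^\infty(\Omega)^3$, depending on $\delta$, such that $\rho^0=F(x,h^0)$ satisfies
$$
(\rho^0,\rho^0u^0)\to(\rho_0,m_0)\ \text{in }L^2,\qquad E^\delta(\rho^0,\rho^0u^0)\to E_\varepsilon(\rho_0,m_0)\qquad(\delta\to0).\tag{14}
$$
To do so, truncate $\rho_0/a$ to $[\delta,1-\delta]$. The resulting densities and potential energies converge, by dominated convergence and $\delta^\gamma\log\delta\to0$. The corresponding enthalpy is bounded. Mollify it so finely that the density and $H$ change by at most $\delta$ in $L^2$, and call the result $h^0$. Finally take $u^0$ with $\|\sqrt{\rho^0}u^0-m_0/\sqrt{\rho_0}\|_2\le\delta$, the quotient being zero where $\rho_0=0$.

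### 5.2 An ordinary differential equation

Choose increasing finite-dimensional spaces $V_N\subset C_c^\infty(\Omega)^3$ and $W_N\subset C^\infty(\overline\Omega)$, with unions dense in $W_0^{1,3}$ and $H^1$ respectively. Arrange that $u^0\in V_N$, $h^0\in W_N$, and $|v|^2\in W_N$ for all $v\in V_N$.

We seek $(h,u)(t)\in W_N\times V_N$, starting at $(h^0,u^0)$, such that with $\rho=F(x,h)$ and $J=\rho u-\delta\nabla h$,
$$
\frac d{dt}\int\rho\psi=\int J\cdot\nabla\psi,\qquad
\frac d{dt}\int\rho u\cdot v=\int\big(u\cdot(J\cdot\nabla)v-\rho\nabla h\cdot v-S(u):\nabla v\big)\tag{15}
$$
for all $\psi\in W_N$ and $v\in V_N$. By (12), these are (C) and (M) for such test functions.

The bilinear forms $\int(\partial_hF)\psi\psi'$ and $\int\rho\,v\cdot v'$ are positive definite. So the first equation determines $\partial_th$, and the second then determines $\partial_tu$. Thus (15) is a smooth ODE and has a local solution.

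At each time take $\psi=h-|u|^2/2$ and $v=u$, and add. The convective terms cancel, as do the terms $\rho u\cdot\nabla h$. We obtain
$$
\frac d{dt}E^\delta(\rho,\rho u)+\int\big(S(u):\nabla u+\delta|\nabla h|^2\big)=0.\tag{16}
$$

The sublevel sets of $h\mapsto\int H(x,F(x,h))$ are bounded in $W_N$. Indeed, if $\|h_i\|\to\infty$, a subsequence of $h_i/\|h_i\|$ has a nonzero limit. Then $|h_i|\to\infty$ on a set of positive measure, and the integral tends to infinity by Fatou's lemma.

So (16) keeps $h$ bounded. Hence $\rho$ stays away from zero, and the kinetic energy bounds $u$. The solution $(h_N,u_N)$ therefore exists on $[0,T]$.

### 5.3 The limit $N\to\infty$

In this subsection constants may depend on $\delta$. By (16), $u_N$ is bounded in $L^2H_0^1$, $m_N$ in $L^\infty L^2$, and $\nabla h_N$ in $L^2(Q)$. By (12), the gradients of $\log\rho_N$, $\rho_N$, $\rho_N^\gamma$ and $\pi_N$ are also bounded in $L^2(Q)$.

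At each time, Chebyshev's inequality gives $H\le C$ on at least half of $\Omega$. On that set $r_N$ lies in a fixed compact subset of $(0,1)$. Poincaré's inequality now bounds $h_N$, $\log\rho_N$, $\rho_N$ and $\pi_N$ in $L^2H^1$.

Lemma 1 applies by (15). Part (b) and the $L^2H^1$ bound give $\rho_N\to\rho$ in $L^2(Q)$, and a.e. along a subsequence. Fatou's lemma for $|\log\rho_N|$ and $\pi_N$ gives $0<\rho<a$ a.e. Hence $h_N$, $\log\rho_N$ and $\pi_N$ converge a.e., and weakly in $L^2H^1$, to the corresponding functions of $\rho$. The coefficients $1/(A+B)$ and $B/(A+B)$ converge boundedly a.e., so (12) and (13) persist in the limit.

The velocities converge strongly. For $0<\kappa<1$, the logarithm in $H$ gives $|\{r_N(t)<\kappa\}|\le C/|\log\kappa|$ for all $t$. Therefore
$$
\iint|u_N-u|^2\le\frac1\kappa\iint r_N|u_N-u|^2+\frac C{|\log\kappa|^{2/3}}\|u_N-u\|_{L^2L^6}^2 .
$$
Use Lemma 1(c) and then let $\kappa\to0$ to get $u_N\to u$ in $L^2(Q)$.

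Every term of (C) and (M) now passes to the limit, for every $\tau$ and for test functions in $\bigcup W_N$ and $\bigcup V_N$. Multiplication by functions of time and density give (C) and (M) in full. In particular, $m$ is weakly continuous.

Since $\rho\in L^2H^1$ and $\partial_t\rho\in L^2(H^1)'$, we have $\rho\in C([0,T];L^2)$, and we may test (C) with $\log(\rho+\kappa)$. The gradient of this function is $\frac\rho{\rho+\kappa}\nabla\log\rho$. Letting $\kappa\to0$ and using (13), we get
$$
\Big[\int\rho\log\rho\Big]_0^\tau=\int_0^\tau\!\!\int J\cdot\nabla\log\rho\le\int_0^\tau\!\!\int\big(-\rho\operatorname{div}u+|j||\nabla\log a|\big).\tag{17}
$$
Finally, (16) and lower semicontinuity give
$$
E_\varepsilon(\rho(\tau),m(\tau))+\int_0^\tau\!\!\int\big(S(u):\nabla u+\delta^{-1}|j|^2\big)\le E^\delta(\rho^0,\rho^0u^0).\tag{18}
$$

### 5.4 The limit $\delta\to0$

By (14), (18) and (13), the errors $j$ and $f$ are $O(\sqrt\delta)$ in $L^2(Q)$. Since $\int\rho_0<\int a$, condition (5) holds uniformly for small $\delta$. Inequality (17) gives (8).

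Apply Proposition 3 with $\varepsilon_n=\varepsilon$. Its conclusions let us pass to the limit in every term of (C) and (M), for every $\tau$. The limit has initial data $(\rho_0,m_0)$, and (M) shows that $m$ is weakly continuous. The energy inequality follows from (18) and (14) by lower semicontinuity. This proves (i). ∎

## 6. Proof of part (ii)

The energy inequality and $\int\rho_0<\int a$ give (5) for large $n$. Identity (1) gives (8). So Proposition 3 applies with $\varepsilon=0$. By (6), a subsequence of $\pi_n$ converges weakly-$*$ to a measure $\pi\ge0$ on $\overline Q$.

This yields the stated convergences, the limit equations and the regularity of $\rho$. Lower semicontinuity gives $\rho|u|^2\in L^\infty L^1$.

**The divergence constraint.** Divide (2) by $k$ and let $k\to\infty$ in distributions. Only $\mathbf 1_{\{r=1\}}\operatorname{div}(au)/a$ survives, so it is zero.

**The congestion constraint.** Let $\zeta\in\mathcal T$ and $g=\zeta(a-\rho)$. Then $g\in X$ by (C) and (4), and $\iint\pi_ng\to0$ by Proposition 3. For $\phi\in\mathcal T$, apply (6) to $\phi-g$ and let $n\to\infty$:
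$$
\Big|\int_{\overline Q}\phi\,d\pi\Big|\le C\|\phi-g\|_X.\tag{19}
$$
If $\zeta\in C_c^\infty(Q)$, take $\phi=[\zeta[a-\rho]_\kappa]_\kappa$, which tends to $g$ in $X$. Then
$$
\iint\zeta\,[a-\rho]_\kappa[\pi]_\kappa=\int_{\overline Q}\phi\,d\pi\to0 .
$$
This is $(a-\rho)\pi=0$.

**The initial time.** Let $\sigma$ be the restriction of $\pi$ to $\{0\}\times\Omega$. Using (6) with nonnegative time-independent functions shows that $\sigma\in L^{3/2}(\Omega)$. Take $\zeta\ge0$ and $\phi=[g]_\kappa\ge0$ in (19). Then
$$
0\le\int[g]_\kappa(0)\,\sigma\le\int_{\overline Q}[g]_\kappa\,d\pi\to0 .
$$
Since $[g]_\kappa(0)\to g(0)$ in $L^3$, we obtain $(a-\rho_0)\sigma=0$. So $\sigma=0$ if $\rho_0<a$ a.e. This proves (ii). ∎

## 7. Remark: the hypothesis on the initial energy

This section is not needed for the proof. It shows that $\rho_0<a$ a.e. alone does not suffice for existence at fixed $\varepsilon$.

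Suppose a solution has $u\in L^2H_0^1$ and $P(r)\in L^1((0,T)\times\Omega')$ for all $\Omega'\Subset\Omega$. The second condition is needed for (M) to make sense. Then $(1-r)^{-1}$ is square integrable on these cylinders.

Renormalize the equation for $r$ with $b(z)=\log\frac{1+\kappa}{1+\kappa-z}$. Both $b$ and $b'$ lie between $0$ and $(1-z)^{-1}$ on $[0,1)$. Testing with $(1-t/T)\chi(x)$, where $0\le\chi\in C_c^\infty(\Omega)$, bounds $\int\chi\,b(\rho_0/a)$ uniformly in $\kappa$. Hence $\log(1-\rho_0/a)\in L^1_{\rm loc}(\Omega)$.

This fails if $\rho_0/a=1-\exp(-|x-x_0|^{-3})$ in a small ball about $x_0\in\Omega$ and $\rho_0=0$ elsewhere. With $m_0=0$, these data satisfy every condition listed in [PZ]. Their theorem thus needs an integrability hypothesis on the initial density, and finite energy is the one their proof uses.

## References

[BPZ] D. Bresch, C. Perrin, E. Zatorska, Singular limit of a Navier–Stokes system leading to a free/congested zones two-phase model, *C. R. Math. Acad. Sci. Paris* 352 (2014).

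[CO] N. Chaudhuri, F. Oschmann, Homogenization of compressible Navier–Stokes equations under a hard sphere pressure law, arXiv:2606.03716.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[DMZ] P. Degond, P. Minakowski, E. Zatorska, Transport of congestion in two-phase compressible/incompressible flows, arXiv:1612.08411.

[FLM] E. Feireisl, Y. Lu, J. Málek, On PDE analysis of flows of quasi-incompressible fluids, *Z. Angew. Math. Mech.* 96 (2016).

[FMN] E. Feireisl, B. Maslowski, A. Novotný, Compressible fluid flows driven by stochastic forcing, arXiv:1206.0838.

[FN] E. Feireisl, A. Novotný, *Singular Limits in Thermodynamics of Viscous Fluids*, Birkhäuser, 2009.

[FPRS] E. Feireisl, H. Petzeltová, E. Rocca, G. Schimperna, Analysis of a phase-field model for two-phase compressible fluids, *Math. Models Methods Appl. Sci.* 20 (2010).

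[FV] E. Feireisl, A. Vasseur, New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner, in *New Directions in Mathematical Fluid Mechanics*, Birkhäuser, 2010.

[FZ] E. Feireisl, P. Zhang, Quasi-neutral limit for a model of viscous plasma, *Arch. Ration. Mech. Anal.* 197 (2010).

[J] A. Jüngel, The boundedness-by-entropy method for cross-diffusion systems, *Nonlinearity* 28 (2015).

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.

[LM] P.-L. Lions, N. Masmoudi, On a free boundary barotropic model, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 16 (1999).

[PWZ] M. Pokorný, A. Wróblewska-Kamińska, E. Zatorska, Two-phase compressible/incompressible Navier–Stokes system with inflow-outflow boundary conditions, arXiv:2202.03557.

[PZ] C. Perrin, E. Zatorska, Free/congested two-phase model from weak solutions to multi-dimensional compressible Navier–Stokes equations, *Comm. Partial Differential Equations* 40 (2015); arXiv:1410.0498.
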